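\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\bP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Tr}{Tr}

\title{Definable maximal discrete sets with arbitrarily large continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\kappa$ be a cardinal of uncountable cofinality in $L$. We construct a cofinality preserving extension of $L$ in which $2^{\aleph_0}=\kappa$ and every $\Sigma^1_1$ binary relation, indeed every $\Sigma^1_1$ hypergraph, has a $\Delta^1_2$ maximal discrete set. This was known for $\kappa\leq\aleph_2$. It follows that a $\Pi^1_1$ maximal orthogonal family of measures is compatible with any value of the continuum, which answers a question of Schrittesser and T\"ornquist. On the other hand, we give a $\Pi^1_1$ graph which has a $\Sigma^1_2$ maximal discrete set only if all reals are constructible.
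\end{abstract}

\maketitle

\section{Introduction}

{\bf (A)} Transversals, Hamel bases, ultrafilters and maximal orthogonal families are all instances of one notion, and this paper is about how simply such sets can be defined when the continuum is large.

\begin{definition}
A \emph{hypergraph} on a set $X$ is a collection $E$ of non-empty finite subsets of $X$, called \emph{edges}. A set $I\subseteq X$ is \emph{$E$-discrete} if it includes no edge, and \emph{maximal $E$-discrete} if in addition no proper superset of $I$ is $E$-discrete. When $X$ is Polish, the complexity of $E$ is that of the set of finite sequences which enumerate an edge.
\end{definition}

A binary relation $\mathcal R$ is treated as the graph whose edges are the pairs $\{x,y\}$ with $x\neq y$ and $x\mathrel{\mathcal R}y$.

In $L$, a recursion along $<_L$ gives every $\Sigma^1_1$ hypergraph a $\Delta^1_2$ maximal discrete set. Schrittesser and T\"ornquist \cite{ST} proved that for binary relations this remains true after adding one Sacks or Miller real. Schrittesser \cite{Schr} extended their theorem to the iterated Sacks model. Schilhan \cite{Schi} then treated all hypergraphs, for countable support iterations and finite products of Sacks or splitting forcing. In all of these models $2^{\aleph_0}\leq\aleph_2$. We remove this bound.

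\begin{theorem}\label{t.main}
Let $\kappa$ be a cardinal of uncountable cofinality in $L$. There is in $L$ a proper, $\aleph_2$-cc forcing $\bP$ with the Sacks property such that the following hold in every $\bP$-generic extension of $L$:
\begin{enumerate}
\item $2^{\aleph_0}=\kappa$;
\item for every real $a$, every $\Sigma^1_1[a]$ hypergraph on an effectively presented Polish space has a $\Delta^1_2[a]$ maximal discrete set.
\end{enumerate}
\end{theorem}

Since $\bP$ preserves cofinalities, this covers every value of the continuum that K\"onig's theorem allows.

Neither of the usual ways of adding many Sacks reals can prove Theorem~\ref{t.main}. Countable support iterations do not push the continuum past $\aleph_2$. Countable support products are ruled out by the relation $E_1$ of eventual equality of sequences of reals (cf.\ \cite{Schi}). Indeed, if $E_1$ has a $\Sigma^1_2$ transversal, then by Shoenfield absoluteness the representative of a sequence $(x_n)$ is constructible from each tail of the sequence. Hence $x_k\in L[(x_n)_{n>k}]$ for almost all $k$, which is false for a product-generic sequence.

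So the generic reals must be numerous, and yet every infinite sequence of them must be redundant. We achieve this by putting a suitable Noetherian topology on the index set $\kappa$ and asking conditions to behave like products \emph{only with respect to closed sets of coordinates}. Generically, the reals indexed by a set then determine those indexed by its closure.

\medskip

{\bf (B)} Two Borel probability measures are \emph{orthogonal} if they concentrate on disjoint Borel sets, and a \emph{mof} is a maximal family of pairwise orthogonal measures in $P(2^\omega)$. There is a $\Pi^1_1$ mof in $L$ \cite{FT}, in the Sacks and Miller extensions \cite{ST}, and in the iterated Sacks model \cite{Schr}. With $2^{\aleph_0}=\aleph_3$, a $\Pi^1_2$ mof was obtained in \cite{FFT}, and Question~3 of \cite{ST} asks whether a $\Pi^1_1$ mof is possible. For maximal independent families a large continuum can be reached by building an indestructible family in $L$ \cite{BFK}. That method is not available for mofs or Hamel bases, since these lose their maximality whenever a real is added.

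\begin{corollary}\label{c.mof}
In the model of Theorem~\ref{t.main} there are a $\Pi^1_1$ mof, a $\Delta^1_2$ Hamel basis and a $\Delta^1_2$ transcendence basis of $\mathbb R$, and a $\Delta^1_2$ transversal for each $\Sigma^1_1$ equivalence relation.
\end{corollary}

Question~4 of \cite{ST} asks whether the main theorem there fails for $\Pi^1_1$ relations. It does, and so $\Sigma^1_1$ cannot be replaced by $\Pi^1_1$ in Theorem~\ref{t.main} either, even if we allow parameters.

\begin{theorem}\label{t.coanalytic}
There is a $\Pi^1_1$ graph $H$ such that for every real $a$, there is a $\Sigma^1_2[a]$ maximal $H$-discrete set if and only if all reals are in $L[a]$.
\end{theorem}

{\bf (C)} In \S\ref{s.prisms} we introduce the compact sets which will serve as conditions, and prove a version of Mycielski's theorem \cite{Myc} for them. Describing conditions by open projections and amalgamation follows Kanovei's treatment of Sacks iterations along partial orders \cite{Kan}, and the word ``prism'' is borrowed from \cite{CP}. In \S\ref{s.dichotomy} we prove the dichotomy that replaces Galvin's theorem. Its form is taken from the Main Lemma of \cite{Schi}, which concerns finite products and well-ordered iterations; our proof goes through a lemma on finite configurations. In \S\ref{s.forcing} we obtain the topology on $\kappa$ from the high Davies trees of \cite{SS} and define $\bP$. Theorem~\ref{t.main} and Corollary~\ref{c.mof} are proved in \S\ref{s.main}, by a recursion of the kind used in \cite{ST,Schr,Schi}. Theorem~\ref{t.coanalytic} is proved in \S\ref{s.coanalytic}, which is independent of the rest, and \S\ref{s.questions} lists some questions.

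\section{Prisms over Noetherian spaces}\label{s.prisms}

\begin{definition}
A \emph{frame} is a countable set $D$ together with a countable family of subsets of $D$, called \emph{closed}, which contains $\emptyset$ and $D$, is stable under finite unions and intersections, and has no infinite strictly decreasing sequence.
\end{definition}

A closed subset of a frame is again a frame. We use the word ``closed'' only for subsets of frames. The space $(2^\omega)^D$ carries the product topology, and for $C\subseteq(2^\omega)^D$ we write $C\res A=\{x\res A:x\in C\}$.

\begin{definition}
A \emph{prism} on a frame $D$ is a non-empty compact set $C\subseteq(2^\omega)^D$ with the following properties.
\begin{enumerate}[label=(P\arabic*)]
\item If $A_1,\dots,A_k$ are closed and $A$ is their union, then restriction to $A$ is an open map from $C$ into
\[
\{y\in(2^\omega)^A: y\res A_i\in C\res A_i\text{ for all }i\}.
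\]
\item If $A$ is closed and $\alpha\in D\setminus A$, then every $x\in C$ is a limit of points $z\in C$ with $z\res A=x\res A$ and $z(\alpha)\neq x(\alpha)$.
\end{enumerate}
\end{definition}

We use (P1) in its sequential form: if $x\in C$, $y_n\to x\res A$, and $y_n\res A_i\in C\res A_i$ for all $n$ and $i$, then there are $z_n\to x$ in $C$ with $z_n\res A=y_n$ for all large $n$.

\begin{lemma}\label{l.basic}
Let $D$ be a frame.
\begin{enumerate}[label=(\alph*)]
\item A non-empty relatively clopen subset of a prism is a prism.
\item If $C$ is a prism on $D$ and $A$ is closed, then $C\res A$ is a prism on $A$, and the restriction map $C\to C\res A$ is open.
\item If $C$ is a prism on $D$, and $D'\supseteq D$ is a frame whose closed sets meet $D$ in closed sets, then the cylinder $C\times(2^\omega)^{D'\setminus D}$ is a prism on $D'$.
\item Suppose $D=D_0\cup D_1$ with $D_0,D_1$ closed, and let $R=D_0\cap D_1$. If $C_j$ is a prism on $D_j$ for $j<2$ and $C_1\res R\subseteq C_0\res R$, then
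\[
C=\{x\in(2^\omega)^D:x\res D_0\in C_0\text{ and }x\res D_1\in C_1\}
\]
is a prism on $D$, and $C\res D_1=C_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) and (b) are immediate. For (P1) in (c), apply (P1) for $C$ to the sets $A_i\cap D$, and on $D'\setminus D$ let $z_n$ follow $y_n$ inside $A$ and $x$ outside $A$. For (P2), apply (P2) for $C$ to $A\cap D$ if $\alpha\in D$, and vary the free coordinate $\alpha$ otherwise.

In (d), clearly $C$ is compact and $C\res D_1=C_1$. Let $x$, $A_i$, $y_n$ be as in the sequential form of (P1). Suppose that $w_n\in C_1$ converge to $x\res D_1$ and, for large $n$, agree with $y_n$ on $A\cap D_1$. Apply (P1) for $C_0$ to the closed sets $R$ and $A_i\cap D_0$, and to the restrictions of $y_n\cup w_n$ to their union. If $v_n\in C_0$ are the resulting points, then for large $n$ the points $z_n=v_n\cup w_n$ lie in $C$ and extend both $y_n$ and $w_n$, and $z_n\to x$.

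Since (P1) for $C_1$ provides such $w_n$, this proves (P1). It also proves (P2) when $\alpha\in D_1$: let $y_n=x\res A$, and get $w_n$ from (P2) for $C_1$ and $A\cap D_1$. When $\alpha\notin D_1$, apply (P2) for $C_0$ to $(A\cap D_0)\cup R$ and leave $x\res D_1$ unchanged.
\end{proof}

The case $D_0=D$ of (d) says that we may shrink $C\res A$ to any smaller prism, for $A$ closed, and pull the result back to a prism inside $C$.

\medskip

We next describe finite tuples of points by the coordinates on which they agree.

\begin{definition}
A \emph{configuration} over $D$ is a finite set $\Sigma$ with a symmetric function $e$ from $\Sigma\times\Sigma$ to the closed subsets of $D$ such that
\[
e(\sigma,\sigma)=D\quad\text{and}\quad e(\sigma,\tau)\cap e(\tau,\rho)\subseteq e(\sigma,\rho).
\]
We allow $e(\sigma,\tau)=D$ for $\sigma\neq\tau$. A function $b$ from $\Sigma$ to the closed subsets of $D$ is \emph{coherent} if $b(\sigma)\cap e(\sigma,\tau)\subseteq b(\tau)$ for all $\sigma,\tau$.
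\end{definition}

A coherent function $c$ on a subconfiguration $\Sigma'\subseteq\Sigma$ has a least coherent extension to $\Sigma$, namely
\[
\bar c(\tau)=\bigcup_{\sigma\in\Sigma'}c(\sigma)\cap e(\sigma,\tau).
\]

Let $D[\Sigma]$ be the quotient of $\Sigma\times D$ in which $(\sigma,\alpha)$ and $(\tau,\alpha)$ are identified when $\alpha\in e(\sigma,\tau)$. We make it a frame by calling a set closed if it meets each of the copies of $D$ in a closed set. Thus \emph{closed subsets of $D[\Sigma]$ are the same thing as coherent functions on $\Sigma$}. For $\Sigma'\subseteq\Sigma$, the set $D[\Sigma']$ is closed in $D[\Sigma]$, and the existence of $\bar c$ shows that it inherits its own frame structure. In particular this holds for each copy of $D$.

We write points of $(2^\omega)^{D[\Sigma]}$ as tuples $\bar x=(x_\sigma)_{\sigma\in\Sigma}$ from $(2^\omega)^D$ such that $x_\sigma$ and $x_\tau$ agree on $e(\sigma,\tau)$. For a prism $C$ on $D$, let $C[\Sigma]$ be the set of such tuples with all $x_\sigma\in C$.

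\begin{lemma}\label{l.tuples}
Let $C$ be a prism on $D$ and $\Sigma$ a configuration.
\begin{enumerate}[label=(\alph*)]
\item $C[\Sigma]$ is a prism on $D[\Sigma]$.
\item For $\Sigma'\subseteq\Sigma$ the restriction map $C[\Sigma]\to C[\Sigma']$ is open.
\item If $Q$ is any prism on $D[\Sigma]$ and $\alpha\notin e(\sigma,\tau)$, then the set $\{\bar x\in Q:x_\sigma(\alpha)=x_\tau(\alpha)\}$ is nowhere dense in $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a) and (b) we may argue by induction and assume $\Sigma=\Sigma'\cup\{\sigma\}$. Part (a) is Lemma~\ref{l.basic}(d) with $C_0=C[\Sigma']$ and with $C_1$ the $\sigma$-th copy of $C$. Its hypothesis holds because $C[\Sigma']$ contains all constant tuples. For (b), let $\bar x\in C[\Sigma]$ and let $\bar y^n\in C[\Sigma']$ converge to $(x_\tau)_{\tau\in\Sigma'}$. Then $\bigcup_{\tau\in\Sigma'}y^n_\tau\res e(\sigma,\tau)$ is a function, and (P1) extends it, for large $n$, to points $y^n_\sigma\in C$ which converge to $x_\sigma$. For (c), the set is compact, and (P2) lets us vary $x_\tau(\alpha)$ while fixing $x_\sigma$.
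\end{proof}

Our fusion arguments are guided by a sequence $\vec B=\langle B_n:n\in\omega\rangle$ of closed subsets of $D$. For $s,t\in2^m$, where $m\leq\omega$, let
\[
e_{\vec B}(s,t)=\bigcap\{B_n:s(n)\neq t(n)\},
\]
the empty intersection being $D$. For finite $m$ this makes $2^m$ a configuration, which we call $\Delta_m$. As decreasing sequences of closed sets stabilize, all $s,t\in2^\omega$ satisfy
\begin{equation}\label{e.stable}
e_{\vec B}(s,t)=e_{\vec B}(s\res n,t\res n)\quad\text{for all large }n.
\end{equation}
We say that $F\colon2^\omega\to(2^\omega)^D$ \emph{realizes} $\vec B$ if $F$ is continuous and
\[
\{\alpha\in D:F(s)(\alpha)=F(t)(\alpha)\}=e_{\vec B}(s,t)\quad\text{for all }s,t\in2^\omega.
\]
We call $\vec B$ \emph{full} if
\begin{enumerate}[label=(F\arabic*)]
\item for any closed $A,A'$ and all large $n$, if $A\cap A'\subseteq B_n$ then $A\subseteq B_n$ or $A'\subseteq B_n$;
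\item for any closed $A$ and $\alpha\in D\setminus A$ there are infinitely many $n$ with $A\subseteq B_n$ and $\alpha\notin B_n$.
\end{enumerate}

\begin{lemma}\label{l.full}
Every frame $D$ has a full sequence, and if $D\neq\emptyset$ it has one with $B_n\neq D$ for all $n$. If $F$ realizes a full sequence, then $\ran F$ is a prism.
\end{lemma}

\begin{proof}
The case $D=\emptyset$ is trivial. Otherwise, list the closed sets as $\langle A_i:i\in\omega\rangle$, let $\langle\alpha_n:n\in\omega\rangle$ list each element of $D$ infinitely often, and put $B_n=\bigcup\{A_i:i\leq n,\ \alpha_n\notin A_i\}$. For $i\leq n$ we have $A_i\subseteq B_n$ if and only if $\alpha_n\notin A_i$, and $\alpha_n\notin B_n$. This gives (F1) and (F2).

Now let $F$ realize any full sequence $\vec B$, and let $C=\ran F$. For closed $A$ put $Z_A=\{n:A\not\subseteq B_n\}$. Then $F(s)\res A=F(t)\res A$ if and only if $s\res Z_A=t\res Z_A$. By compactness, $F(s)\res A\mapsto s\res Z_A$ is a homeomorphism from $C\res A$ onto $2^{Z_A}$. By (F1), $Z_{A\cap A'}$ is a cofinite subset of $Z_A\cap Z_{A'}$.

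Let $x=F(s)$, $A_i$ and $y_n$ be as in (P1), and let $t_{n,i}\in2^{Z_{A_i}}$ correspond to $y_n\res A_i$, so that $t_{n,i}\to s\res Z_{A_i}$. The functions $t_{n,i}$ and $t_{n,j}$ agree on $Z_{A_i\cap A_j}$. For large $n$, both agree with $s$ on the finitely many other points of their common domain. So for large $n$ the union $\bigcup_it_{n,i}$ is a function. Extend it by the values of $s$ to $t_n\in2^\omega$, and let $z_n=F(t_n)$. This proves (P1). For (P2), change $s$ at a single large $n$ given by (F2).
\end{proof}

\begin{lemma}\label{l.mycielski}
Let $C$ be a prism on $D$ and let $\vec B$ be any sequence of closed sets. For each configuration $\Delta$ whose underlying set is a natural number, let $Y_\Delta$ be a meagre subset of $C[\Delta]$. Then there is $F\colon2^\omega\to C$ realizing $\vec B$ such that
\[
(F(s_i))_{i<k}\notin Y_\Delta
\]
whenever $s_0,\dots,s_{k-1}\in2^\omega$ are distinct and $\Delta$ is the configuration on $k$ given by $e(i,j)=e_{\vec B}(s_i,s_j)$.
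\end{lemma}

\begin{proof}
By Lemma~\ref{l.tuples}(c) we may assume that $Y_\Delta$ contains every tuple for which $x_i(\alpha)=x_j(\alpha)$ for some $i,j$ and some $\alpha\notin e(i,j)$. Cover $Y_\Delta$ by an increasing sequence of compact nowhere dense sets $Y_{\Delta,n}\subseteq C[\Delta]$.

We choose $\bar x^n\in C[\Delta_n]$ and relatively clopen sets $U_s\subseteq C$ with $x^n_s\in U_s$ for $s\in2^n$. Start with $U_\emptyset=C$ and any $\bar x^0$. Given stage $n$, the open set
\[
\{\bar x\in C[\Delta_{n+1}]:x_s\in U_{s\res n}\text{ for all }s\in2^{n+1}\}
\]
is non-empty, as it contains $(x^n_{s\res n})_{s\in 2^{n+1}}$. By Lemma~\ref{l.tuples}(b) it has an element $\bar x^{n+1}$ such that for all distinct $s_0,\dots,s_{k-1}\in2^{n+1}$, with associated configuration $\Delta$, the tuple $(x^{n+1}_{s_i})_{i<k}$ lies outside $Y_{\Delta,n}$. Choose the neighbourhoods $U_s\subseteq U_{s\res n}$ of diameter at most $2^{-n}$, and so small that in each of these finitely many cases $\prod_{i<k}U_{s_i}$ misses $Y_{\Delta,n}$.

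Let $F(s)$ be the point in $\bigcap_nU_{s\res n}$. Then $F$ is continuous. If $s_0,\dots,s_{k-1}\in2^\omega$ are distinct, with configuration $\Delta$, then by \eqref{e.stable} their restrictions to any large $n$ have the same configuration. So $(F(s_i))_{i<k}$ is a limit of points of $C[\Delta]$, hence lies in $C[\Delta]$, and it avoids every $Y_{\Delta,n}$. The case $k=2$ shows that $F$ realizes $\vec B$.
\end{proof}

\begin{corollary}\label{c.nonmeagre}
A non-meagre subset of a prism which has the Baire property includes a prism.
\end{corollary}

\begin{proof}
The set is comeagre in a non-empty relatively clopen set, which is a prism. Apply Lemma~\ref{l.mycielski} there, with a full sequence.
\end{proof}

\section{A dichotomy for analytic hypergraphs on prisms}\label{s.dichotomy}

In this section we prove the following.

\begin{theorem}\label{t.dichotomy}
Let $C$ be a prism on a frame $D$, and let $E$ be an analytic hypergraph on $C$. Then at least one of the following holds:
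\begin{enumerate}[label=(\roman*)]
\item there is an $E$-discrete prism $C'\subseteq C$;
\item there are a compact $E$-discrete set $K\subseteq C$ and a prism $C'\subseteq C$ such that $K\cup\{x\}$ is not $E$-discrete for any $x\in C'$.
\end{enumerate}
\end{theorem}

For example, let $D=\{0,1\}$ with all subsets closed, let $C=(2^\omega)^2$, and let the edges be the sets of four corners of rectangles. Then (i) fails, and (ii) is witnessed by the union $K$ of one horizontal and one vertical line.

In general we assume that (ii) fails, and show for more and more configurations that a generic tuple of that shape is discrete. To do so we split a tuple in two, let the second part range over a prism, and add to $K$ the compact set swept out by the first part. The finite subsets of that compact set are described by the following operation. If $b_0,\dots,b_{n-1}$ are coherent on $\Sigma$ (or on a configuration including $\Sigma$), let $\Sigma\langle b_0,\dots,b_{n-1}\rangle$ be the configuration on $\Sigma\times2^n$ given by
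\[
e((\sigma,s),(\tau,t))=e(\sigma,\tau)\cap\bigcap\{b_i(\sigma):s(i)\neq t(i)\}.
\]
Coherence ensures that this is a configuration. An \emph{isometry} between configurations is a function which preserves $e$; it need not be injective.

\begin{definition}\label{d.inductive}
Let $\cC$ be a class of configurations over $D$. A \emph{$\cC$-reduction} of $\Sigma$ consists of a partition $\Sigma=\Sigma_1\cup\Sigma_2$ and a map $c\mapsto c^+$, which extends each coherent function on $\Sigma_2$ to a coherent function on $\Sigma$, such that
\begin{enumerate}[label=(R\arabic*)]
\item $e(\sigma,\tau)\neq D$ for all $\sigma\in\Sigma_1$ and $\tau\in\Sigma_2$;
\item $\Sigma_2\in\cC$;
\item $\Sigma_1\langle c_0^+,\dots,c_{n-1}^+\rangle\in\cC$ for all $n$ and all coherent $c_0,\dots,c_{n-1}$ on $\Sigma_2$.
\end{enumerate}
We call $\cC$ \emph{inductive} if it contains the one-point configuration, every configuration with an isometry into a member of $\cC$, and every configuration with a $\cC$-reduction.
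\end{definition}

\begin{lemma}\label{l.inductive}
An inductive class contains all configurations over $D$.
\end{lemma}

\begin{proof}
Let $\cC$ be inductive. If $D=\emptyset$, every configuration has an isometry into the one-point configuration. So let $D\neq\emptyset$. As the closed sets are well-founded under inclusion, we may assume that the lemma holds for every proper closed subset of $D$.

\medskip

{\bf Claim 1:} If $A\subsetneq D$ is closed and $e(\sigma,\tau)\subseteq A$ for all distinct $\sigma,\tau\in\Sigma$, then $\Sigma\in\cC$.

\medskip

{\it Proof of Claim 1}: For closed $B\subsetneq A$ let $\hat B=B$, and let $\hat A=D$. This operation preserves intersections, and $\hat B\cap A=B$. Applied to values, it turns a configuration $\Gamma$ over $A$ into a configuration $\hat\Gamma$ over $D$, and a coherent $b$ on $\Gamma$ into a coherent $\hat b$ on $\hat\Gamma$.

We show that $\cC'=\{\Gamma:\hat\Gamma\in\cC\}$ is inductive over $A$. Only reductions need checking, so let $\Gamma_1,\Gamma_2,{}^+$ be a $\cC'$-reduction of $\Gamma$. If $c$ is coherent on $\hat\Gamma_2$, then $c\cap A$ (taken pointwise) is coherent on $\Gamma_2$. Put $b=(c\cap A)^+$, and let $c^*$ equal $\hat b$ on $\Gamma_1$ and $c$ on $\Gamma_2$. Then $c^*$ is coherent on each of $\hat\Gamma_1$ and $\hat\Gamma_2$. It is also coherent across the two parts, since there $\hat e=e\subseteq A$ by (R1), and $c^*\cap A=b$. If $b_i$ arises in this way from $c_i$, then $\hat\Gamma_1\langle c_0^*,\dots,c_{n-1}^*\rangle$ is obtained from $\Gamma_1\langle b_0,\dots,b_{n-1}\rangle\in\cC'$ by applying $\hat{\ }$, so it lies in $\cC$. Thus $\hat\Gamma_1,\hat\Gamma_2,{}^*$ is a $\cC$-reduction of $\hat\Gamma$, and $\Gamma\in\cC'$. By the induction hypothesis,
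\begin{equation}\label{e.hat}
\hat\Gamma\in\cC\quad\text{for every configuration $\Gamma$ over $A$.}
\end{equation}

We now prove the claim by induction on $|\Sigma|$, the empty configuration being in $\cC$. Pick $\sigma\in\Sigma$, and let $\Sigma_1=\{\sigma\}$ and $\Sigma_2=\Sigma\setminus\{\sigma\}$. Then (R1) and (R2) hold. For $c$ coherent on $\Sigma_2$ the set $B=\bar c(\sigma)$ is included in $A$, and we extend $c$ by $c^+(\sigma)=\hat B$. This is coherent because $\hat B\cap e(\sigma,\tau)=B\cap e(\sigma,\tau)$ for $\tau\in\Sigma_2$. Each $\Sigma_1\langle c_0^+,\dots,c_{n-1}^+\rangle$ has the form $\hat\Gamma$, so (R3) holds by \eqref{e.hat}.
\hfill{\tiny Claim 1.}$\dashv$

\medskip

Let $J$ be a minimal closed set such that $A\cup J=D$ for some closed $A\neq D$, and fix such an $A$. Then
\begin{equation}\label{e.irred}
\text{if $B_1,B_2\supseteq A$ are closed and proper, so is $B_1\cup B_2$.}
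\end{equation}
Otherwise $B_1\cup(J\cap B_2)=D$, while $J\cap B_2\subsetneq J$ because $B_2\neq D$. This would contradict the minimality of $J$.

If $\Sigma$ is a configuration over $D$ and $\Gamma$ one over $A$, call $h\colon\Sigma\to\Gamma$ a \emph{projection} if $e(h\sigma,h\tau)=e(\sigma,\tau)\cap A$ for all $\sigma,\tau$. Let $\cC''$ be the class of all $\Gamma$ over $A$ such that every $\Sigma$ with a projection into $\Gamma$ lies in $\cC$.

\medskip

{\bf Claim 2:} $\cC''$ is inductive over $A$.

\medskip

{\it Proof of Claim 2}: The clause about isometries holds since a projection followed by an isometry is a projection. Suppose $\Sigma$ projects into the one-point configuration, so that all $e(\sigma,\tau)$ include $A$. Identifying points with $e(\sigma,\tau)=D$ is an isometry, so we may assume $e(\sigma,\tau)\neq D$ for $\sigma\neq\tau$. By \eqref{e.irred} these sets all lie in one proper closed set, and $\Sigma\in\cC$ by Claim~1.

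Finally, let $\Gamma_1,\Gamma_2,{}^+$ be a $\cC''$-reduction of $\Gamma$, let $h\colon\Sigma\to\Gamma$ be a projection, and put $\Sigma_j=h^{-1}(\Gamma_j)$. This partition satisfies (R1) and (R2) for $\cC$. Given a coherent $c$ on $\Sigma_2$, define a coherent $c'$ on $\Gamma_2$ by
\[
c'(\gamma)=\bigcup_{\sigma\in\Sigma_2}c(\sigma)\cap e(h\sigma,\gamma).
\]
Then $c'(h\tau)=c(\tau)\cap A$ for $\tau\in\Sigma_2$. Put $b=(c')^+$ and
\[
c^*(\tau)=\bar c(\tau)\cup b(h\tau)\qquad(\tau\in\Sigma).
\]
Since $b$ has values inside $A$, the function $b\circ h$ is coherent on $\Sigma$. So $c^*$ is coherent, and it extends $c$. Moreover
\[
\bar c(\tau)\cap A=\bigcup_{\sigma\in\Sigma_2}b(h\sigma)\cap e(h\sigma,h\tau)\subseteq b(h\tau),
\]
whence $c^*\cap A=b\circ h$. Therefore, if $b_i$ arises from $c_i$, then $(\sigma,s)\mapsto(h\sigma,s)$ is a projection from $\Sigma_1\langle c_0^*,\dots,c_{n-1}^*\rangle$ into $\Gamma_1\langle b_0,\dots,b_{n-1}\rangle\in\cC''$. This gives (R3), so $\Sigma\in\cC$. Hence $\Gamma\in\cC''$.
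\hfill{\tiny Claim 2.}$\dashv$

\medskip

By the induction hypothesis, $\cC''$ contains every configuration over $A$. Every $\Sigma$ over $D$ projects onto one of these, by intersecting $e$ with $A$. So $\Sigma\in\cC$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.dichotomy}]
Assume that (ii) fails. For compact discrete $K\subseteq C$ and a configuration $\Sigma$, consider the analytic set
\[
T(K,\Sigma)=\{\bar x\in C[\Sigma]:K\cup\{x_\sigma:\sigma\in\Sigma\}\text{ is not discrete}\}.
\]
Call $\Sigma$ \emph{safe} if there is no such $K$ for which $T(K,\Sigma)$ includes a prism on $D[\Sigma]$. By Corollary~\ref{c.nonmeagre}, if $\Sigma$ is safe then each $T(K,\Sigma)$ has meagre intersection with every prism $Q\subseteq C[\Sigma]$, relative to $Q$. Let $\cC$ be the class of configurations all of whose subconfigurations are safe. We show that $\cC$ is inductive.

The empty configuration is safe, and the one-point configuration is safe because (ii) fails. A surjective isometry $\Sigma\to\Sigma'$ identifies $D[\Sigma]$ with $D[\Sigma']$ and $T(K,\Sigma)$ with $T(K,\Sigma')$. This gives the clause about isometries. Next, a $\cC$-reduction of $\Sigma$ induces one of every $\Sigma'\subseteq\Sigma$: intersect the partition with $\Sigma'$, and extend a coherent function on $\Sigma'\cap\Sigma_2$ first to $\Sigma_2$, then by ${}^+$, and restrict to $\Sigma'$. So it remains to show that a configuration $\Sigma$ with a $\cC$-reduction $\Sigma_1,\Sigma_2,{}^+$ is safe.

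Suppose instead that $Q\subseteq T(K,\Sigma)$ is a prism on the frame $S=D[\Sigma]$. Let $\langle c_n:n\in\omega\rangle$ be a full sequence for the frame $D[\Sigma_2]$, and let $B_n=c_n^+$. Thus $B_n$ is a closed subset of $S$ and $B_n\cap D[\Sigma_2]=c_n$. We shall apply Lemma~\ref{l.mycielski} to $Q$ and $\vec B$.

Let $\Delta$ be the configuration over $S$ associated with distinct $s_0,\dots,s_{k-1}\in2^\omega$. Its values $e_\Delta(i,j)$ are coherent functions on $\Sigma$. Let $\Theta$ be the configuration over $D$ on $\Sigma\times k$ given by
\[
e((\sigma,i),(\tau,j))=e(\sigma,\tau)\cap e_\Delta(i,j)(\sigma).
\]
The frames $S[\Delta]$ and $D[\Theta]$ consist of the same copies of $D$ glued in the same way. So $Q[\Delta]$ is a prism on $D[\Theta]$, and it is included in $C[\Theta]$. Let $\Theta_1=\Sigma_1\times k\subseteq\Theta$. By \eqref{e.stable}, for large $n$ the map $(\sigma,i)\mapsto(\sigma,s_i\res n)$ is an isometry from $\Theta_1$ into $\Sigma_1\langle c_0^+,\dots,c_{n-1}^+\rangle$. By (R3), $\Theta_1$ is safe. Hence $T(K,\Theta_1)$ is meagre in the prism $Q[\Delta]\res D[\Theta_1]$. The restriction map is continuous and open, so the preimage $Y_\Delta$ of $T(K,\Theta_1)$ is meagre in $Q[\Delta]$. For all other $\Delta$ let $Y_\Delta=\emptyset$.

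Let $F\colon2^\omega\to Q$ be given by Lemma~\ref{l.mycielski}. By the choice of the sets $Y_\Delta$, the compact set
\[
K'=K\cup\{F(s)_\sigma:s\in2^\omega,\ \sigma\in\Sigma_1\}
\]
includes no edge. The map $s\mapsto F(s)\res D[\Sigma_2]$ realizes the full sequence $\langle c_n\rangle$, so its range is a prism on $D[\Sigma_2]$. As $F(s)\in T(K,\Sigma)$ for all $s$, this prism is included in $T(K',\Sigma_2)$. This contradicts (R2).

So $\cC$ is inductive, and by Lemma~\ref{l.inductive} all configurations are safe. In particular $T(\emptyset,\Delta)$ is meagre in the prism $C[\Delta]$ for every $\Delta$. Lemma~\ref{l.mycielski}, applied to these sets and a full sequence for $D$, yields (i).
\end{proof}

\section{Sacks forcing along a Noetherian topology}\label{s.forcing}

In this section the ground model is $L$, and $\kappa$ is a cardinal of uncountable cofinality. Call $M$ \emph{countably closed} if every countable subset of $M$ is an element of $M$. We need the existence of high Davies trees, due to D.~Soukup and L.~Soukup \cite{SS}; see also \cite{BDMY}. It follows from GCH and $\square$, so it holds in $L$.

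\begin{fact}\label{f.davies}
For every regular $\lambda>\aleph_1$ there are $\theta$ and a sequence $\langle M_\alpha:\alpha<\lambda\rangle$ of countably closed elementary submodels of $H(\theta)$ of size $\aleph_1$ such that
\begin{enumerate}
\item every countable subset of $\lambda$ belongs to some $M_\alpha$;
\item for $0<\beta<\lambda$ there are countably closed $N_{\beta,j}\prec H(\theta)$, $j\in\omega$, with $\bigcup_{\alpha<\beta}M_\alpha=\bigcup_{j\in\omega}N_{\beta,j}$.
\end{enumerate}
\end{fact}

The next lemma is a relative of the cofinal Kurepa families studied in \cite{Tod}.

\begin{lemma}\label{l.topology}
There is a family $\cL$ of subsets of $\kappa$ such that
\begin{enumerate}[label=(\alph*)]
\item every countable $D\subseteq\kappa$ is a frame, with closed sets $X\cap D$ for $X\in\cL$;
\item every countable subset of $\kappa$ is included in a member of $\cL$ of size at most $\aleph_1$.
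\end{enumerate}
\end{lemma}

\begin{proof}
Apply Fact~\ref{f.davies} with $\lambda=\kappa^+$. For countable $A\subseteq\kappa$ let $\gamma(A)$ be the least $\alpha$ with $A\in M_\alpha$. Then $A\subseteq M_{\gamma(A)}$, so $B\subseteq A$ implies $\gamma(B)\leq\gamma(A)$. Call $X\subseteq\kappa$ \emph{saturated} if $M_{\gamma(B)}\cap\kappa\subseteq X$ for every non-empty countable $B\subseteq X$. The sets $\emptyset$ and $\kappa$ are saturated, and so are intersections of saturated sets. Let $\cL$ consist of the finite unions of saturated sets. Closing off in $\omega_1$ steps gives (b), by CH.

For countable $A$ let $\Tr(A)=\{X\cap A:X\text{ saturated}\}$. We have
\begin{equation}\label{e.drop}
\text{if $B\in\Tr(A)$ and $\emptyset\neq B\neq A$, then $\gamma(B)<\gamma(A)$.}
\end{equation}
Indeed, if $B=X\cap A$ is non-empty and $\gamma(B)=\gamma(A)$, then $A\subseteq M_{\gamma(B)}\cap\kappa\subseteq X$. If $B'\subseteq B$ are both in $\Tr(A)$ then $B'\in\Tr(B)$, so \eqref{e.drop} shows that $\Tr(A)$ is well-founded.

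We show by induction on $\beta=\gamma(A)$ that $\Tr(A)$ is countable. For $\beta=0$ this is clear from \eqref{e.drop}. Otherwise let $A_j=A\cap N_{\beta,j}$. Then $A_j\in N_{\beta,j}$, so $\gamma(A_j)<\beta$. Each $B$ as in \eqref{e.drop} belongs to some $N_{\beta,j}$, hence is included in $A_j$, and so belongs to the countable set $\Tr(A_j)$.

It remains to see that a decreasing sequence $\langle Z_n\rangle$ of finite unions of members of $\Tr(D)$ stabilizes. We prove this for sequences of subsets of $B$, by induction on $B\in\Tr(D)$. Unless $Z_n=B$ for all $n$, some $Z_n$ is a finite union of sets $B_i\subsetneq B$ from $\Tr(D)$. Each sequence $\langle Z_m\cap B_i:m\in\omega\rangle$ stabilizes by the induction hypothesis, and hence so does $\langle Z_m\rangle$.
\end{proof}

Fix such an $\cL$, and regard countable subsets of $\kappa$ as frames accordingly.

\begin{definition}
$\bP$ is the set of pairs $(D,C)$ where $D\subseteq\kappa$ is countable and $C$ is a prism on $D$. We let $(D',C')\leq(D,C)$ if $D\subseteq D'$ and $C'\res D\subseteq C$.
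\end{definition}

By Lemma~\ref{l.basic}(a),(c), for each $\alpha<\kappa$ and $n\in\omega$ there are densely many $(D,C)$ such that $\alpha\in D$ and $x(\alpha)\res n$ is the same for all $x\in C$. So a generic filter determines a point of $(2^\omega)^\kappa$, whose name we denote by $\dot x$. Compact sets and continuous functions are reinterpreted from their codes in extensions. With this convention $(D,C)\Vdash\dot x\res D\in C$. For $s\in2^{<\omega}$ let $N_s=\{t\in2^\omega:s\subseteq t\}$.

\begin{lemma}\label{l.fusion}
Let $\theta$ be large, let $M\prec H(\theta)$ be countable with $\kappa,\cL,\bP\in M$, and let $p\in\bP\cap M$. Let $\cD_n\in M$ be dense open in $\bP$ for each $n\in\omega$, and put $D=M\cap\kappa$. Then there is a homeomorphism $F$ from $2^\omega$ onto a prism $C$ on $D$ such that $(D,C)\leq p$ and, for all $n$ and $s\in2^n$, the condition $(D,F[N_s])$ extends a member of $\cD_n\cap M$.
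\end{lemma}

\begin{proof}
Enumerate $D$ as $\{\alpha_i:i\in\omega\}$, and fix a full sequence $\vec B$ for $D$ with $B_n\neq D$ for all $n$. If $D'\in M$ is a countable subset of $\kappa$, then $D'\subseteq D$, and we regard $\Delta_n$ as a configuration over $D'$ by intersecting its values with $D'$. The closed subsets of $D'$ form a countable set in $M$, so each of them is in $M$. Hence this configuration is in $M$, although $\vec B$ need not be.

An \emph{$n$-approximation} is a pair $(D',Q)\in M$ with $D'$ as above and $Q$ a prism on $D'[\Delta_n]$. Its \emph{cells} are the pairs $(D',Q_s)$ for $s\in2^n$, where $Q_s=\{x_s:\bar x\in Q\}$. They are conditions in $M$, by Lemma~\ref{l.basic}(b). The following operations can be carried out in $M$, and none of them weakens any cell.
\begin{enumerate}
\item By Lemma~\ref{l.basic}(c) we can enlarge $D'$, replacing $Q$ and its cells by cylinders.
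\item Given $s$ and a condition $(D'',C'')\leq(D',Q_s)$ in $M$, we can make it the $s$-th cell. First enlarge $D'$ to $D''$, and then pass to $\{\bar x\in Q:x_s\in C''\}$, which is a prism by Lemma~\ref{l.basic}(d).
\item We can pass to a non-empty relatively clopen subset of $Q$.
\item We can form an $(n+1)$-approximation in which the cells at $s^\frown0$ and $s^\frown1$ both equal $(D',Q_s)$. Indeed, $D'[\Delta_{n+1}]$ consists of two closed copies of $D'[\Delta_n]$, glued along the constant coherent function $B_n\cap D'$, and Lemma~\ref{l.basic}(d) applies to two copies of $Q$.
\end{enumerate}

Starting from $p$, we thus find $n$-approximations $(D_n,Q^n)$ with $\alpha_0,\dots,\alpha_n\in D_n$ such that
\begin{itemize}
\item all cells extend $p$, and the cell at $s^\frown j$ extends the cell at $s$;
\item all cells of $(D_n,Q^n)$ are in $\cD_n$;
\item for $i\leq n$ and $s\in2^n$, the value $x(\alpha_i)\res n$ is the same for all $x\in Q^n_s$;
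\item for $i\leq n$ and $s,t\in2^n$ with $\alpha_i\notin e_{\vec B}(s,t)$, we have $x(\alpha_i)\neq y(\alpha_i)$ for all $x\in Q^n_s$ and $y\in Q^n_t$.
\end{itemize}
The second item is arranged by using (2) once for each $s$. For the last two, use Lemma~\ref{l.tuples}(c) to pick a tuple satisfying the finitely many inequalities, and pass to a small clopen neighbourhood of it.

For $s\in2^\omega$ let $F(s)$ be the unique $x\in(2^\omega)^D$ with $x\res D_n\in Q^n_{s\res n}$ for all $n$. Then $F$ is continuous. If $\alpha\in e_{\vec B}(s,t)$, then for large $n$ the cells at $s\res n$ and $t\res n$ have the same projection to the coordinate $\alpha$, so $F(s)(\alpha)=F(t)(\alpha)$. If $\alpha\notin e_{\vec B}(s,t)$, the last item gives $F(s)(\alpha)\neq F(t)(\alpha)$. So $F$ realizes $\vec B$. It is injective because no $B_n$ equals $D$, and $C=\ran F$ is a prism by Lemma~\ref{l.full}. Finally, for $s\in2^n$ the set $F[N_s]$ is clopen in $C$, and $(D,F[N_s])\leq(D_n,Q^n_s)$.
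\end{proof}

\begin{prop}\label{p.forcing}\
\begin{enumerate}[label=(\alph*)]
\item $\bP$ is proper and has the Sacks property.
\item If $\dot y$ is a name for an element of $2^\omega$, then there are densely many $(D,C)$ for which $D$ is infinite and $(D,C)\Vdash\dot y=f(\dot x\res D)$ for some continuous $f\colon C\to2^\omega$.
\item $\bP$ is $\aleph_2$-cc. Hence it preserves cofinalities.
\item $\bP$ forces $2^{\aleph_0}=\kappa$.
\end{enumerate}
\end{prop}

\begin{proof}
In the situation of Lemma~\ref{l.fusion}, the sets $F[N_s]$ for $s\in2^n$ form a clopen partition of $C$. By Lemma~\ref{l.basic}(a), the conditions $(D,F[N_s])$ are therefore predense below $(D,C)$.

(a) If the $\cD_n$ list all dense open sets in $M$, then $(D,C)$ is $M$-generic. If instead $\cD_n$ consists of the conditions deciding $\dot g(n)$, where $\dot g\in M$ names a function from $\omega$ into the ground model, then $(D,C)$ leaves at most $2^n$ possibilities for $\dot g(n)$.

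(b) Take $M$ with $\dot y\in M$, and let $\cD_n$ consist of the conditions deciding $\dot y\res n$. Let $f(F(s))\res n$ be the value decided by $(D,F[N_{s\res n}])$.

(c) Let $(D_i,C_i)$, $i<\omega_2$, be conditions. By CH we may assume that the $D_i$ form a $\Delta$-system with root $R$, and that $C_i\res R$ does not depend on $i$. Take $X\in\cL$ of size at most $\aleph_1$ with $D_0\subseteq X$, and $j>0$ such that $D_j\setminus R$ misses $X$. Then $D_0$ is closed in the frame $D=D_0\cup D_j$. The cylinder $C'$ over $C_j$ is a prism on $D$, and $C_0\subseteq C'\res D_0$. By Lemma~\ref{l.basic}(d), $\{x\in C':x\res D_0\in C_0\}$ is a prism on $D$. It gives a common extension of $(D_0,C_0)$ and $(D_j,C_j)$.

(d) There are $\kappa^{\aleph_0}=\kappa$ triples $(D,C,f)$ as in (b), so $2^{\aleph_0}\leq\kappa$ in the extension. For the converse we may assume $\kappa\geq\aleph_2$. Given $\alpha<\kappa$, fix $X\in\cL$ of size at most $\aleph_1$ with $\alpha\in X$, and let $\beta\in\kappa\setminus X$. By (P2), every condition with $\alpha,\beta$ in its domain has a point $x$ with $x(\alpha)\neq x(\beta)$, and a small clopen neighbourhood of $x$ forces $\dot x(\alpha)\neq\dot x(\beta)$. So each real occurs at most $\aleph_1$ times in the generic sequence, which therefore has $\kappa$ distinct terms.
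\end{proof}

\section{Definable maximal discrete sets in the extension}\label{s.main}

\begin{proof}[Proof of Theorem \ref{t.main}]
Let $G$ be $\bP$-generic over $L$. By Proposition~\ref{p.forcing}, only part (2) remains to be proved. We begin with three reductions.

First, we can dispense with the parameter, as in \cite{Schi2}. Suppose a $\Sigma^1_1$ formula defines a hypergraph $E_b$ on $X$ from each $b\in2^\omega$. Consider the $\Sigma^1_1$ hypergraph on $2^\omega\times X$ whose edges are the sets $\{b\}\times u$ with $u\in E_b$. If $I$ is a $\Delta^1_2$ maximal discrete set for it, then the section $I_a$ is a $\Delta^1_2[a]$ maximal $E_a$-discrete set. Second, we may assume that the space is $2^\omega$: use a $\Delta^1_1$ injection into $2^\omega$ with $\Delta^1_1$ range, and make each singleton outside the range an edge. Third, it suffices to find a $\Sigma^1_2$ maximal discrete set $I$, because then $y\notin I$ if and only if $u\cup\{y\}$ is an edge for some finite $u\subseteq I$.

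So let $E$ be a $\Sigma^1_1$ hypergraph on $2^\omega$. Fix a $\Pi^0_1$ set $W\subseteq(2^\omega)^{<\omega}\times\omega^\omega$ which projects onto the set of sequences enumerating an edge. We work in $L$ for now.

A \emph{task} is a triple $(D,C,f)$ where $D$ is a frame with underlying set $\omega$, $C$ is a prism on $D$, and $f\colon C\to2^\omega$ is continuous. Let $I$ be an $E$-discrete set, given as a countable union of compact sets. A \emph{solution} of the task over $I$ consists of a compact $K\subseteq2^\omega$ with $I\cup K$ discrete, a prism $C'\subseteq C$, and a witness to one of the following:
\begin{enumerate}[label=(S\arabic*)]
\item $f[C']\subseteq K$ (here no further witness is needed);
\item there is a continuous $w\colon C'\to W$ such that for every $x\in C'$, the edge given by $w(x)$ is included in $I\cup K\cup\{f(x)\}$.
\end{enumerate}

\medskip

{\bf Claim:} Every task has a solution over every such $I$.

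\medskip

{\it Proof of Claim}: Let $E'$ be the analytic hypergraph of non-empty finite $u\subseteq C$ such that $I\cup f[u]$ is not $E$-discrete. A set $Z\subseteq C$ is $E'$-discrete if and only if $I\cup f[Z]$ is $E$-discrete. Apply Theorem~\ref{t.dichotomy} to $E'$. In case (i), let $K=f[C']$. In case (ii), let $K$ be the image under $f$ of the compact set found there. Then for every $x\in C'$ there is an element of $W$ whose edge is included in $I\cup K\cup\{f(x)\}$, and this relation is Borel. By the Jankov--von Neumann theorem \cite[18.1]{Kec} it has a Baire measurable uniformization $w$, which is continuous on a comeagre subset of $C'$. By Corollary~\ref{c.nonmeagre} we may shrink $C'$ to a prism inside that set.
\hfill{\tiny Claim.}$\dashv$

\medskip

Being a task, and being a solution of a task over $I$, are $\Pi^1_1$ properties of the natural codes. Only the definition of a prism needs comment. Property (P1) says that the image of each relatively clopen subset of $C$ is relatively clopen in a certain compact set, which is arithmetical in the codes. Property (P2) has one universal quantifier over $C$, while its existential quantifier ranges over a $\sigma$-compact set and so is arithmetical. In particular, both notions are absolute between $L$ and $L[G]$.

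List the codes of tasks in $<_L$-increasing order as $\langle t_\xi:\xi<\omega_1\rangle$. Recursively, let $K_\xi$ be the compact set in the $<_L$-least solution of $t_\xi$ over $I_\xi=\bigcup_{\zeta<\xi}K_\zeta$. Each $I_\xi$ is discrete, since edges are finite. As $\Pi^1_1$ properties are $\Delta_1$ over $L_{\omega_1}$, the map sending $\xi$ to the code of $K_\xi$ is $\Sigma_1$ over $L_{\omega_1}$.

Now pass to $L[G]$, reinterpret the $K_\xi$, and let $I=\bigcup_{\xi<\omega_1}K_\xi$. Since $\omega_1=\omega_1^L$, the set $I$ is $\Sigma_1$ over $H(\omega_1)$ without parameters, so it is $\Sigma^1_2$. By $\Pi^1_1$ absoluteness every $I_\xi$ is still discrete, and hence so is $I$.

To see that $I$ is maximal, let $\dot y$ name an element of $2^\omega$ and let $p\in\bP$. By Proposition~\ref{p.forcing}(b) there is $(D,C)\leq p$, with $D$ infinite, which forces $\dot y=f(\dot x\res D)$ for some continuous $f$. Up to a bijection of $D$ with $\omega$, the triple $(D,C,f)$ is one of the tasks $t_\xi$. The chosen solution of $t_\xi$ gives a prism $C'\subseteq C$ on $D$, so that $(D,C')\leq p$. This condition forces $\dot x\res D\in C'$. By absoluteness, in case (S1) it forces $\dot y\in K_\xi$, and in case (S2) it forces that $I_{\xi+1}\cup\{\dot y\}$ includes an edge. By genericity, every real of $L[G]$ either belongs to $I$ or cannot be added to it.
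\end{proof}

Note that the $\Sigma^1_2$ definition of $I$ does not depend on $\kappa$, and that $I$ is a union of $\aleph_1$ compact sets coded in $L$.

\begin{proof}[Proof of Corollary \ref{c.mof}]
Non-orthogonality is an arithmetical relation on $P(2^\omega)$ (see \cite{FT,ST}), so Theorem~\ref{t.main} gives a $\Delta^1_2$ mof. By \cite[Lemma~4.2]{ST}, if there is a $\Sigma^1_2$ mof then there is a $\Pi^1_1$ mof. For the other statements, take as edges the finite sets of reals which are linearly, respectively algebraically, dependent over $\mathbb Q$, or the pairs of distinct equivalent points.
\end{proof}

\section{No analogue for co-analytic relations}\label{s.coanalytic}

We use the Mansfield--Solovay theorem in the following form (see \cite[Chapter~25]{Jech}): a $\Sigma^1_2[a]$ subset of $2^\omega$ which is not included in $L[a]$ includes $[T]$ for some perfect tree $T\in L[a]$.

\begin{proof}[Proof of Theorem \ref{t.coanalytic}]
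The relation $u\in L[a]$ on $2^\omega$ is $\Sigma^1_2$. By $\Pi^1_1$ uniformization there is a $\Pi^1_1$ relation $P$ on $(2^\omega)^3$ such that $u\in L[a]$ if and only if $P(a,u,w)$ holds for some $w$, and this $w$ is unique. By Shoenfield absoluteness, $P(a,u,w)$ implies $w\in L[a]$. Identify subtrees of $2^{<\omega}$ with elements of $2^\omega$, and for a perfect tree $T$ let $h_T\colon2^\omega\to[T]$ be the canonical homeomorphism.

Let $H$ be the graph on $2^\omega\times2\times2^\omega$ which joins $(a,0,x)$ to $(a,1,T\oplus y)$ when
\[
T\text{ is a perfect tree},\quad x\in[T],\quad\text{and}\quad P(a,T\oplus y,h_T^{-1}(x)),
\]
and which has no other edges. This graph is $\Pi^1_1$. Both ends of such an edge lie in $L[a]$.

If all reals are in $L[a]$, then the greedy construction along $<_{L[a]}$ is $\Sigma_1$ over $H(\omega_1)$ in the parameter $a$, and it yields a $\Sigma^1_2[a]$ maximal $H$-discrete set.

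Conversely, suppose that $I$ is such a set and that $r\in2^\omega\setminus L[a]$. The vertex $(a,0,r)$ is isolated, so it belongs to $I$. By Mansfield--Solovay there is a perfect tree $T\in L[a]$ with $(a,0,x)\in I$ for all $x\in[T]$. The vertex $(a,1,T\oplus r)$ is isolated as well, so the $\Sigma^1_2[a,T]$ set $\{y:(a,1,T\oplus y)\in I\}$ is non-empty. By Shoenfield absoluteness it has an element $y\in L[a]$. Take $w$ with $P(a,T\oplus y,w)$. Then $(a,0,h_T(w))$ and $(a,1,T\oplus y)$ are adjacent members of $I$, a contradiction.
\end{proof}

In particular, if CH fails then $H$ has no $\mathbf\Sigma^1_2$ maximal discrete set at all.

\section{Open problems}\label{s.questions}

\begin{enumerate}
\item Is conclusion (2) of Theorem~\ref{t.main} consistent with $\mathfrak r>\aleph_2$? For $\mathfrak r=\aleph_2$ it is, by Schilhan's theorem on splitting forcing \cite{Schi}.
\item Is conclusion (2), for binary relations only, consistent with $\mathfrak d>\aleph_1$? Our model has the Sacks property over $L$, so it says nothing about this, nor about Question~2 of \cite{ST} on Miller reals.
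\end{enumerate}

\end{document}
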